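\documentclass[12pt]{amsart}

\usepackage[left=2.2cm,tmargin=2.5cm,bmargin=2.5cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\nr}{\operatorname{nr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Repeated distances on spheres of algebraic radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every angle $0<\theta<\pi$ with algebraic cosine and all large $n$, we find $n$ points on the sphere among which the angle $\theta$ occurs more than $n\exp(2.35\sqrt{\log n/\log\log n})$ times. Except for the right angle, the best previous lower bound was of order $n\sqrt{\log n}$, due to Swanepoel and Valtr. The same result holds in the hyperbolic plane. The proof uses split primes and class groups, like the recent disproof of the unit distance conjecture, but in a quaternion algebra, where they lead to a GCD sum.
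\end{abstract}

\maketitle

Let $X$ be either the unit sphere $S^2$ or the hyperbolic plane $\mathbb H^2$ of curvature $-1$. For a finite set $U\subset X$, let $e_\theta(U)$ be the number of unordered pairs of points of $U$ at geodesic distance $\theta$, and let $u_\theta(n)$ be the largest value of $e_\theta(U)$ with $\#U=n$.

\begin{theo}\label{main}
Suppose that $X=S^2$, $0<\theta<\pi$ and $\cos\theta$ is algebraic, or that $X=\mathbb H^2$, $\theta>0$ and $\cosh\theta$ is algebraic. Then, as $n\to\infty$,
\[ u_\theta(n)\geq n\exp\left(\bigl(\sqrt{8\log 2}+o(1)\bigr)\sqrt{\frac{\log n}{\log\log n}}\right). \]
\end{theo}

Here $\sqrt{8\log2}=2.354\ldots$. On a sphere of radius $\rho>\frac12$ in $\mathbb R^3$, Euclidean distance $1$ corresponds to $\cos\theta=1-\frac{1}{2\rho^2}$. So Theorem \ref{main} applies to the unit distance problem on every such sphere with $\rho$ algebraic.

Leo Moser conjectured that $u_\theta(n)=O(n)$ on the sphere. Erd\H{o}s, Hickerson and Pach~\cite{EHP} disproved this by showing that $u_\theta(n)\gg n\log^*n$ for every $0<\theta<\pi$, where $\log^*$ is the iterated logarithm. They also showed that $u_{\pi/2}(n)\gg n^{4/3}$, which matches the upper bound $O(n^{4/3})$ of Clarkson, Edelsbrunner, Guibas, Sharir and Welzl~\cite{CEGSW}. That example reads orthogonality as incidence between points and lines, and is special to the right angle. For all other angles, the best lower bound we know of is $u_\theta(n)\gg n\sqrt{\log n}$, proved by Swanepoel and Valtr~\cite{SV} in 2004. See \cite[Chapter 5]{BMP} for more of the history.

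Theorem \ref{main} shows that, for a dense set of angles including all rational multiples of $\pi$, the ratio $u_\theta(n)/n$ grows faster than every power of $\log n$. It does not determine the order of $u_\theta(n)$. In particular, we do not gain a power of $n$, and we do not improve on \cite{SV} when $\cos\theta$ is transcendental.

Our argument has parallels with the planar construction of OpenAI~\cite{OpenAI} (see also \cite{Remarks}), in the form given to it by Sawin~\cite{Sawin}. There one takes a quadratic extension $K/F$ of number fields, forms a lattice using all the archimedean places, and maps a piece of it to the plane using only one of them. Primes of $F$ that split in $K$ supply many elements of the same relative norm, that is, many rotations. The failure of ideals to be principal is paid for once, by a pigeonhole argument in a class group, however many primes are used. Finally, a random translation of the piece gives a good ratio of edges to vertices.

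The difficulty on the sphere is that there are no translations, and rotations about different centers do not commute. We therefore count edges rather than points by elements of a lattice. Fix points $x_1,x_2$ at distance $\theta$, and let $F=\mathbb Q(\cos\theta)$. The rotations defined over $F$ form a lattice $\Gamma$ in an adelic group, and each $g\in\Gamma$ gives an edge $\{gx_1,gx_2\}$. The stabilizers of $x_1$ and $x_2$ each contain a copy of $K^\times/F^\times$, where $K=F(\sqrt{-1})$. So we need a large finite subset of $\Gamma$ that meets few cosets of either copy.

In concrete terms, our points have denominators drawn from a chosen family of squarefree products of split primes. A denominator $m$ contributes roughly $m$ points. Two denominators $m,m'$ contribute roughly $\gcd(m,m')$ edges, times $2$ for each prime dividing exactly one of them. In the plane, each split prime multiplies the average degree by a fixed factor. Here a prime of norm $q$ can multiply it only by $1+O(q^{-1/2})$, so we need a very large supply of primes, with each denominator using a small proportion of them.

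Several of these ingredients come from elsewhere. The use of quaternions and ideal classes to study points on spheres goes back to Venkov and Linnik; see \cite{EMV}. The averaging argument is the unfolding used in mean value theorems of Siegel type. Our choice of denominators is modeled on the resonance method of Soundararajan~\cite{Sound} and the related work of Hilberdink~\cite{Hilberdink} on GCD sums. Mili\'cevi\'c~\cite{Milicevic} obtained a factor of the same shape, also from split primes, for the values of Laplace eigenfunctions at CM points.

After the proof, we show that the constant $\sqrt{8\log2}$ is the best our criterion can give. We also explain why we keep the field $F$ fixed, although the planar argument owes its power gain to fields of growing degree.

\section{Proofs}

Lemma \ref{averaging} produces a set with many repeated distances from a discrete group and two regions in an ambient group. Lemma \ref{quaternions} constructs the discrete group. Lemma \ref{class-group} deals with the class group, and Lemma \ref{local} describes what happens at one split prime. These combine in Proposition \ref{criterion}, which bounds the average degree from below in terms of an arbitrary family of sets of split primes. Lemma \ref{family} evaluates this bound for one type of family, and Theorem \ref{main} follows from a choice of parameters.

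\begin{lemma}\label{averaging}
Let $G$ be a second countable, locally compact, unimodular group with Haar measure $\mu$. Let $\Gamma$ be a discrete subgroup of $G$, equipped with an action on $X$ by isometries. Let $x_1,x_2\in X$ be at distance $\theta$, with stabilizers $\Gamma_1,\Gamma_2$, and assume $\#(\Gamma_1\cap\Gamma_2)\leq2$. Let $\Omega,W,V\subseteq G$ be compact sets of positive measure such that
\[ \Omega\subseteq W\Gamma_1\cap W\Gamma_2\qquad\text{and}\qquad \Gamma\cap VV^{-1}=\{1\}. \]
Then there is a nonempty set $U\subset X$ with
\[ \#U\leq\frac{2\mu(WV)}{\mu(V)}\qquad\text{and}\qquad\frac{e_\theta(U)}{\#U}\geq\frac{\mu(\Omega)}{8\mu(W)}. \]
\end{lemma}

\begin{proof}
For a compact set $Z\subseteq G$, the function
\[ h\longmapsto\#(\Gamma\cap hZ)=\sum_{\gamma\in\Gamma}1_{Z^{-1}}(\gamma^{-1}h) \]
is defined on $\Gamma\backslash G$. Its integral against the quotient measure is $\mu(Z^{-1})=\mu(Z)$. Applying this to $\Omega$ and to $W$, we find an $h$ for which $E=\Gamma\cap h\Omega$ is nonempty and
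\begin{equation}\label{good-translate}
\#E\geq\frac{\mu(\Omega)}{\mu(W)}\,\#(\Gamma\cap hW).
\end{equation}
Indeed, if \eqref{good-translate} failed whenever $E$ is nonempty, integrating would give $\mu(\Omega)<\mu(\Omega)$.

Put $U=\{gx_a\mid g\in E,\ a\in\{1,2\}\}$. Each $g\in E$ gives a pair $\{gx_1,gx_2\}$ at distance $\theta$. An ordered pair arises from at most two elements $g$, so $e_\theta(U)\geq\#E/4$.

Given $g\in E$ and $a\in\{1,2\}$, write $g=hw\tau$ with $w\in W$ and $\tau\in\Gamma_a$. Then $g\tau^{-1}$ lies in $\Gamma\cap hW$ and sends $x_a$ to $gx_a$. Hence $\#U\leq2\,\#(\Gamma\cap hW)$, and \eqref{good-translate} gives the bound for $e_\theta(U)/\#U$.

Finally, the sets $\gamma V$ with $\gamma\in\Gamma\cap hW$ are pairwise disjoint and contained in $hWV$. So $\#(\Gamma\cap hW)\leq\mu(WV)/\mu(V)$, which gives the bound for $\#U$.
\end{proof}

From now on, $X$ and $\theta$ are fixed as in Theorem \ref{main}. Let $c=\cos\theta$ if $X=S^2$ and $c=\cosh\theta$ if $X=\mathbb H^2$, so that $c\neq\pm1$. Let $F=\mathbb Q(c)$, regarded as a subfield of $\mathbb R$, and let $K=F(\sqrt{-1})$. We assume nothing about the other archimedean places of $F$. Let $B$ be the quaternion algebra over $F$ with generators $\mathbf i,\mathbf j$ and relations
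\[ \mathbf i^2=-1,\qquad\mathbf j^2=c^2-1,\qquad\mathbf i\mathbf j=-\mathbf j\mathbf i. \]
Write $\nr$ for its reduced norm, and set
\[ \Gamma=B^\times/F^\times,\qquad x_1=\mathbf i,\qquad x_2=c\,\mathbf i+\mathbf j. \]
Since $x_1^2=x_2^2=-1$, the subfields $K_1=F(x_1)$ and $K_2=F(x_2)$ of $B$ are both isomorphic to $K$.

\begin{lemma}\label{quaternions}
We can regard $x_1,x_2$ as points of $X$ at distance $\theta$, and make $\Gamma$ act on $X$ by isometries, in such a way that the stabilizer $\Gamma_a$ of $x_a$ contains $K_a^\times/F^\times$ for $a=1,2$, and $\#(\Gamma_1\cap\Gamma_2)\leq2$.
\end{lemma}

\begin{proof}
On the pure quaternions in $B\otimes_F\mathbb R$, consider the bilinear form $\langle x,y\rangle=-\frac12(xy+yx)$, which is invariant under conjugation. The elements $\mathbf i,\mathbf j,\mathbf i\mathbf j$ form an orthogonal basis, on which $\langle x,x\rangle$ takes the values $1,1-c^2,1-c^2$. Thus the surface $\langle x,x\rangle=1$ is a unit sphere if $|c|<1$, and a hyperboloid of two sheets if $c>1$. It contains $x_1$ and $x_2$, and $\langle x_1,x_2\rangle=c$. In the first case we identify $X$ with the sphere. In the second, $x_1$ and $x_2$ lie on the same sheet because $c>0$, and we identify $X$ with that sheet. Either way, $x_1$ and $x_2$ are at distance $\theta$.

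Let $g\in B^\times$ act by
\[ x\longmapsto\sgn(\nr g)\,gxg^{-1}. \]
This is an action of $\Gamma$ preserving the form. When $c>1$ it also preserves the sheet. Indeed, in this case $B\otimes_F\mathbb R\cong M_2(\mathbb R)$. The elements of positive norm form a connected group, so conjugation by them preserves the sheets. The element $\mathbf j$ has negative norm and conjugates $\mathbf i$ to $-\mathbf i$, so conjugation by any element of negative norm exchanges the sheets.

A nonzero element $\alpha+\beta x_a$ of $K_a$ commutes with $x_a$ and has norm $\alpha^2+\beta^2>0$, so it fixes $x_a$. If $g$ fixes both points, then conjugation by $g$ either fixes both $x_1$ and $x_2$ or negates both. Since $x_1,x_2$ generate $B$ and the center of $B$ is $F$, each alternative determines $g$ modulo $F^\times$.
\end{proof}

For a place $v$ of $F$, let $G_v=(B\otimes_FF_v)^\times/F_v^\times$. Call a finite place $v$ \emph{good} if $c$ lies in the valuation ring $\mathcal O_v$ and $2(c^2-1)$ is a unit in it. All but finitely many places are good. At a good place, the $\mathcal O_v$-span of $1,\mathbf i,\mathbf j,\mathbf i\mathbf j$ is an order with unit discriminant, and so is isomorphic to $M_2(\mathcal O_v)$. We fix such an isomorphism. It identifies $G_v$ with $\PGL_2(F_v)$, and we put $C_v=\PGL_2(\mathcal O_v)$.

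Let $G$ be the restricted product of the $G_v$ with respect to the $C_v$. Each $G_v$ is compact or isomorphic to $\PGL_2(F_v)$, so $G$ is unimodular. The groups $\Gamma$ and $G$ are the groups of $F$-points and of adelic points of the linear algebraic group $\operatorname{Aut}(B)$, so $\Gamma$ is discrete in $G$ (see \cite[Section 5.1]{PR}). Let $T_a\subset G$ be the image of the group of ideles of $K_a$.

\begin{lemma}\label{class-group}
There are a finite set $S$ of places of $F$, containing all places that are not good, and compact neighborhoods $D_0,V_0$ of the identity in $G_S=\prod_{v\in S}G_v$, such that for $C=\prod_{v\notin S}C_v$ we have
\[ T_a\subseteq(D_0\times C)\,\Gamma_a\quad(a=1,2)\qquad\text{and}\qquad\Gamma\cap(V_0V_0^{-1}\times C)=\{1\}. \]
\end{lemma}

\begin{proof}
By the finiteness of the class number and Dirichlet's unit theorem, the group of idele classes of $K_a$ of absolute value $1$ is compact. The ideles of $F$, viewed as ideles of $K_a$, take every positive absolute value, and they map to the identity in $G$. So there is a compact set $D_a\subseteq T_a$ with $T_a=D_a\cdot(K_a^\times/F^\times)\subseteq D_a\Gamma_a$. By the definition of the restricted product topology, the compact set $D_1\cup D_2$ lies in $D_0\times C$ once $S$ and $D_0$ are large enough.

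For any compact neighborhood $V_0$, the set $\Gamma\cap(V_0V_0^{-1}\times C)$ is finite. Since $\Gamma$ injects into $G_S$, shrinking $V_0$ removes every element other than the identity.
\end{proof}

We fix $S,D_0,V_0$, which depend only on $c$. We take $\mu$ to be the product of a Haar measure $\mu_S$ on $G_S$ and the Haar measures on $G_v$, $v\notin S$, that give $C_v$ measure $1$. Let $\mathcal P$ be the set of primes of $F$ outside $S$ that split in $K$, and write $q_{\mathfrak p}$ for the norm of $\mathfrak p\in\mathcal P$. Since $q_{\mathfrak p}\equiv1\pmod 4$, we have $q_{\mathfrak p}\geq5$.

\begin{lemma}\label{local}
Let $\mathfrak p\in\mathcal P$, and let $N_{\mathfrak p}\subset G_{\mathfrak p}$ be the image of the set of matrices in $M_2(\mathcal O_{\mathfrak p})$ whose determinant has valuation $1$. Then $N_{\mathfrak p}$ is disjoint from $C_{\mathfrak p}$ and satisfies $N_{\mathfrak p}C_{\mathfrak p}=N_{\mathfrak p}$. It is the disjoint union of compact sets $A_{\mathfrak p,0},A_{\mathfrak p,1},A_{\mathfrak p,2}$ of measures $q_{\mathfrak p}-3$, $2$, $2$, such that
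\[ A_{\mathfrak p,a}\subseteq C_{\mathfrak p}\cdot(T_a\cap G_{\mathfrak p})\qquad(a=1,2). \]
\end{lemma}

\begin{proof}
The parity of the valuation of the determinant separates $N_{\mathfrak p}$ from $C_{\mathfrak p}$, and $N_{\mathfrak p}C_{\mathfrak p}=N_{\mathfrak p}$ is immediate.

Let $\kappa$ be the residue field. If $g\in M_2(\mathcal O_{\mathfrak p})$ has determinant of valuation $1$, the kernel of its reduction is a line in $\kappa^2$. The rows of $g$ generate the lattice of all integral row vectors whose reductions annihilate this line. Two matrices have the same row lattice exactly when they differ on the left by an element of $\GL_2(\mathcal O_{\mathfrak p})$. So the cosets $C_{\mathfrak p}g$ contained in $N_{\mathfrak p}$ correspond bijectively to the $q_{\mathfrak p}+1$ lines in $\kappa^2$. Each of these cosets has measure $1$.

Because $\mathfrak p$ is odd and splits in $K$, the eigenvalues $\pm\sqrt{-1}$ of $x_a$ lie in $\mathcal O_{\mathfrak p}$ and are distinct modulo $\mathfrak p$. Hence $\mathcal O_{\mathfrak p}^2$ is the direct sum of the two eigenlines of $x_a$. Let $t_a^+$ act by a uniformizer on the first eigenline and by $1$ on the second, and let $t_a^-$ do the reverse. These matrices lie in $F_{\mathfrak p}[x_a]=K_a\otimes_FF_{\mathfrak p}$, so they define elements of $T_a\cap G_{\mathfrak p}$. Put
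\[ A_{\mathfrak p,a}=C_{\mathfrak p}t_a^+\cup C_{\mathfrak p}t_a^-. \]
These two cosets correspond to the two eigenlines of $x_a$ in $\kappa^2$.

Since $\mathbf i=x_1$ and $\mathbf j=x_2-cx_1$, the reductions of $x_1$ and $x_2$ generate $M_2(\kappa)$, and so have no eigenline in common. Thus the four cosets are distinct. We let $A_{\mathfrak p,0}$ be the union of the remaining $q_{\mathfrak p}-3$ cosets.
\end{proof}

For a nonempty finite family $\mathcal R$ of finite subsets of $\mathcal P$, define
\begin{equation}\label{gcd-sum}
\mathcal V(\mathcal R)=\sum_{r\in\mathcal R}\ \prod_{\mathfrak p\in r}(q_{\mathfrak p}+1),\qquad
\mathcal E(\mathcal R)=\sum_{r,r'\in\mathcal R}2^{\#(r\triangle r')}\prod_{\mathfrak p\in r\cap r'}(q_{\mathfrak p}-3),
\end{equation}
where $r\triangle r'$ is the symmetric difference.

\begin{prop}\label{criterion}
There is a constant $C_0$, depending only on $c$, such that for every $\mathcal R$ as above there is a nonempty set $U\subset X$ with
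\[ \#U\leq C_0\mathcal V(\mathcal R)\qquad\text{and}\qquad\frac{e_\theta(U)}{\#U}\geq\frac{\mathcal E(\mathcal R)}{C_0\mathcal V(\mathcal R)}. \]
Consequently, for all $n\geq C_0\mathcal V(\mathcal R)$,
\begin{equation}\label{all-n}
\frac{u_\theta(n)}{n}\geq\frac{\mathcal E(\mathcal R)}{2C_0\mathcal V(\mathcal R)}.
\end{equation}
\end{prop}

\begin{proof}
For $r,r'\in\mathcal R$, define subsets of the part of $G$ away from $S$ by
\begin{align*}
N(r)&=\prod_{\mathfrak p\in r}N_{\mathfrak p}\times\prod_{v\notin S\cup r}C_v,\\
A(r,r')&=\prod_{\mathfrak p\in r\cap r'}A_{\mathfrak p,0}\times\prod_{\mathfrak p\in r'\setminus r}A_{\mathfrak p,1}\times\prod_{\mathfrak p\in r\setminus r'}A_{\mathfrak p,2}\times\prod_{v\notin S\cup r\cup r'}C_v.
\end{align*}
We apply Lemma \ref{averaging} with
\[ \Omega=V_0\times\bigcup_{r,r'\in\mathcal R}A(r,r'),\qquad W=V_0D_0\times\bigcup_{r\in\mathcal R}N(r),\qquad V=V_0\times C. \]

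The condition on $V$ holds by Lemma \ref{class-group}. To check the condition on $\Omega$, note that the factor of $A(r,r')$ at a prime $\mathfrak p\in r$ lies in $N_{\mathfrak p}$. Its factor at a prime $\mathfrak p\in r'\setminus r$ lies in $C_{\mathfrak p}(T_1\cap G_{\mathfrak p})$ by Lemma \ref{local}. Using Lemma \ref{class-group} and $N(r)C=N(r)$, we get
\[ V_0\times A(r,r')\subseteq(V_0\times N(r))\,T_1\subseteq(V_0D_0\times N(r))\,\Gamma_1\subseteq W\Gamma_1. \]
In the same way, $V_0\times A(r,r')\subseteq(V_0\times N(r'))\,T_2\subseteq W\Gamma_2$.

The four sets $C_{\mathfrak p},A_{\mathfrak p,0},A_{\mathfrak p,1},A_{\mathfrak p,2}$ are pairwise disjoint. Hence the sets $A(r,r')$ for different ordered pairs $(r,r')$ are disjoint, as are the sets $N(r)$ for different $r$. By Lemma \ref{local},
\[ \mu(\Omega)=\mu_S(V_0)\,\mathcal E(\mathcal R),\qquad\mu(W)=\mu_S(V_0D_0)\,\mathcal V(\mathcal R),\qquad\mu(WV)=\mu_S(V_0D_0V_0)\,\mathcal V(\mathcal R). \]
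Lemma \ref{averaging} now gives $U$, with $C_0=8\mu_S(V_0D_0V_0)/\mu_S(V_0)$.

For \eqref{all-n}, take $\lfloor n/\#U\rfloor\geq n/(2\,\#U)$ pairwise disjoint isometric copies of $U$, and add arbitrary points to bring the total to $n$.
\end{proof}

It remains to choose $\mathcal R$. We sort the primes by size and let every member of $\mathcal R$ take the same number of primes from each class. Exchanging a few primes for others in the same class then keeps us inside $\mathcal R$.

\begin{lemma}\label{family}
Let $P_j$, for $j$ in a finite index set, be disjoint finite subsets of $\mathcal P$. Suppose that $\#P_j=t_j$ and that $q_0\leq q_{\mathfrak p}\leq Y_j$ for all $\mathfrak p\in P_j$, where $q_0\geq5$. Let $0\leq m_j\leq k_j\leq t_j$ be integers. Let $\mathcal R$ consist of the subsets of $\bigcup_jP_j$ that have exactly $k_j$ elements in each $P_j$. Then
\begin{equation}\label{family-size}
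\mathcal V(\mathcal R)\leq\prod_j\binom{t_j}{k_j}(Y_j+1)^{k_j}
\end{equation}
and
\begin{equation}\label{family-ratio}
\frac{\mathcal E(\mathcal R)}{\mathcal V(\mathcal R)}\geq\Bigl(1-\frac4{q_0}\Bigr)^{\sum_jk_j}\prod_j\binom{k_j}{m_j}\binom{t_j-k_j}{m_j}\Bigl(\frac{4}{Y_j+1}\Bigr)^{m_j}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{family-size} is the number of terms in $\mathcal V(\mathcal R)$ times an upper bound for each term.

For \eqref{family-ratio}, fix $r\in\mathcal R$. There are $\prod_j\binom{k_j}{m_j}\binom{t_j-k_j}{m_j}$ sets $r'\in\mathcal R$ obtained from $r$ by replacing, for each $j$, exactly $m_j$ of its primes in $P_j$. For any such $r'$, divide the term of $\mathcal E(\mathcal R)$ indexed by $(r,r')$ by the term of $\mathcal V(\mathcal R)$ indexed by $r$. The quotient is
\[ 4^{\sum_jm_j}\prod_{\mathfrak p\in r\cap r'}\frac{q_{\mathfrak p}-3}{q_{\mathfrak p}+1}\prod_{\mathfrak p\in r\setminus r'}\frac1{q_{\mathfrak p}+1}\geq\Bigl(1-\frac4{q_0}\Bigr)^{\sum_jk_j}\prod_j\Bigl(\frac4{Y_j+1}\Bigr)^{m_j}. \]
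Summing over these $r'$, and then over $r$, gives \eqref{family-ratio}.
\end{proof}

The only analytic input we need is the Chebotarev density theorem for the fixed extension $K/F$, which says that
\begin{equation}\label{chebotarev}
\#\{\mathfrak p\in\mathcal P\mid q_{\mathfrak p}\leq y\}=\Bigl(\frac12+o(1)\Bigr)\frac{y}{\log y}\qquad(y\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\eta<\frac1{10}$, and write $\ell=\log n$ and $\lambda=\log\log n$. All asymptotic notation in this proof refers to $n\to\infty$ with $c$ and $\eta$ fixed, and is uniform in $j$.

Let $j$ run over the integers for which $Y_j=(1+\eta)^j$ lies in $[\ell^{1+\eta},\ell^{1/\eta}]$. There are $O(\lambda)$ of them. Let $P_j$ be the set of $\mathfrak p\in\mathcal P$ with $Y_{j-1}<q_{\mathfrak p}\leq Y_j$, and let $t_j=\#P_j$. Put
\[ s_j=\frac{\log Y_j}{\lambda},\qquad a_j=\frac{t_j}{Y_j},\qquad b_j=(2s_j-1)\lambda,\qquad I=\sum_j\frac{a_j}{b_j}. \]
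By \eqref{chebotarev},
\[ a_j=(1+o(1))\frac{\eta}{2(1+\eta)s_j\lambda}. \]
The numbers $s_j$ run through $[1+\eta,1/\eta]$ in steps of $\log(1+\eta)/\lambda$. Comparing the sum defining $I$ with an integral gives $I=(J_\eta+o(1))/\lambda$, where
\[ J_\eta=\frac{\eta}{2(1+\eta)\log(1+\eta)}\int_{1+\eta}^{1/\eta}\frac{ds}{s(2s-1)}. \]
The integrand has antiderivative $\log(2-1/s)$, so $J_\eta\to\frac12\log2$ as $\eta\to0$.

We apply Lemma \ref{family} with $q_0=\ell^{1+\eta}/2$ and
\[ k_j=\left\lfloor\frac{(1-\eta)\ell\,a_j}{I\,b_j^2}\right\rfloor,\qquad m_j=\left\lfloor2\sqrt{k_ja_j}\right\rfloor. \]
Then $k_j\asymp\ell/\lambda^2$ and $m_j\asymp\ell^{1/2}/\lambda^{3/2}$. In particular, $m_j\to\infty$, $m_j=o(k_j)$ and $k_j=o(t_j)$.

We first bound $\mathcal V(\mathcal R)$. We have
\[ \log\frac{e\,t_j(Y_j+1)}{k_j}=2\log Y_j-\lambda+O(\log\lambda)=(1+o(1))\,b_j. \]
So \eqref{family-size} and the inequality $\binom tk\leq(et/k)^k$ give
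\[ \log\mathcal V(\mathcal R)\leq(1+o(1))\sum_jk_jb_j\leq(1-\eta+o(1))\,\ell. \]
Hence $C_0\mathcal V(\mathcal R)\leq n$ for large $n$, and \eqref{all-n} applies.

Next we evaluate \eqref{family-ratio}. Its first factor is $1+o(1)$, because $\sum_jk_j=O(\ell/\lambda)=o(q_0)$. By Stirling's formula, $\binom km=((1+o(1))ek/m)^m$ when $m\to\infty$ and $m=o(k)$. So the factor indexed by $j$ equals
\[ \left((1+o(1))\frac{4e^2k_ja_j}{m_j^2}\right)^{m_j}=\exp\bigl((2+o(1))m_j\bigr)=\exp\Bigl((4+o(1))\sqrt{k_ja_j}\Bigr). \]
Moreover,
\[ \sum_j\sqrt{k_ja_j}=(1+o(1))\sqrt{\frac{(1-\eta)\ell}{I}}\sum_j\frac{a_j}{b_j}=(1+o(1))\sqrt{(1-\eta)\ell I}. \]
Inserting this into \eqref{all-n}, we obtain
\[ \log\frac{u_\theta(n)}{n}\geq\Bigl(4\sqrt{(1-\eta)J_\eta}+o(1)\Bigr)\sqrt{\frac{\ell}{\lambda}}. \]
The coefficient $4\sqrt{(1-\eta)J_\eta}$ tends to $\sqrt{8\log2}$ as $\eta\to0$, which proves the theorem.
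\end{proof}

The parameters come from the Cauchy--Schwarz inequality. Each prime taken from $P_j$ adds about $b_j$ to $\log\mathcal V(\mathcal R)$, and our $k_j$ maximize $\sum_j\sqrt{k_ja_j}$ for a given value of $\sum_jk_jb_j$, up to rounding.

\section{Discussion}

We begin by matching the steps above with their planar counterparts in \cite{Sawin}.

Lemma \ref{averaging} is a noncommutative version of \cite[Lemma 2]{Sawin}. Both average over translates to control the ratio of edges to vertices, while bounding the number of vertices separately by a packing argument. The difference is that our lattice parametrizes edges, and the vertices are cosets.

Lemma \ref{class-group} does the work of the pigeonhole argument in \cite[Lemmas 6 and 7]{Sawin}. The class group that appears there is that of the norm one torus of $K/F$, which is isomorphic to our torus $K^\times/F^\times$. In both arguments, what matters is that the loss does not depend on the number of split primes used.

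Lemma \ref{local} is where the two problems part. A split prime still gives two rotations about each center. But these account for only $2$ of the $q_{\mathfrak p}+1$ cosets in $N_{\mathfrak p}$, and different centers use different cosets. The factors of $2$ in \eqref{gcd-sum} can be seen by hand when $F=\mathbb Q$ and $\theta=\pi/2$. There are $24$ ordered orthogonal pairs of integral points on $S^2$. There are $24\cdot2^2$ orthogonal pairs of rational points in which the first has denominator exactly $5$ and the second exactly $13$. Indeed, there are $24$ points such as $(4,-3,0)/5$, and each has four partners, in this case $\pm(3,4,\pm12)/13$.

\begin{remark}
The algebraicity of $c$ is used to give $F$ finite residue fields. If $c$ is transcendental, the places of $\mathbb Q(c)$ over $\mathbb Q$ have infinite residue fields, and we know of no substitute for Lemma \ref{local}. We do not know whether $u_\theta(n)/n$ is bounded by a power of $\log n$ for such $\theta$.
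\end{remark}

\begin{remark}
One could replace $F$ by larger real fields taken from a Golod--Shafarevich tower, and hope to gain a power of $n$ as in \cite{OpenAI,Sawin}. We give a heuristic reason, not a proof, to doubt that this works. The case $\tau=0$ of the argument below shows that
\[ \frac{\mathcal E(\mathcal R)}{\mathcal V(\mathcal R)}\leq\prod_{\mathfrak p}\Bigl(1+\frac{2}{\sqrt{q_{\mathfrak p}}}\Bigr), \]
where $\mathfrak p$ runs over the primes occurring in $\mathcal R$. This gain has to beat the class group loss, which is governed by the square root of the discriminant $\Delta_F$. Under the generalized Riemann hypothesis, Ihara's inequality~\cite{Ihara,TV} bounds the sum of $(\log q_{\mathfrak p})/\sqrt{q_{\mathfrak p}}$, over the primes of norm below any fixed bound, by $(\frac12+o(1))\log|\Delta_F|$ along such a tower. So we expect the loss to win. It seems possible that $u_\theta(n)=n^{1+o(1)}$ on the sphere for every $\theta\neq\pi/2$, even though the corresponding statement in the plane is false.
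\end{remark}

With $F$ fixed, no other choice of $\mathcal R$ improves the constant in Theorem \ref{main}.

\begin{prop}\label{limit}
For families $\mathcal R$ with $\mathcal V=\mathcal V(\mathcal R)\to\infty$, we have
\[ \frac{\mathcal E(\mathcal R)}{\mathcal V}\leq\exp\left(\bigl(\sqrt{8\log2}+o(1)\bigr)\sqrt{\frac{\log\mathcal V}{\log\log\mathcal V}}\right). \]
\end{prop}

\begin{proof}
We tensorize a two-point inequality, as in the usual proof of hypercontractivity. Let $0\leq\tau<\frac12$ and $p=2/(1+2\tau)$. For $Q\geq6$ and vectors $\phi,\psi\in\mathbb R_{\geq0}^2$, put
\[ \|\phi\|=(\phi_0^p+Q\phi_1^p)^{1/p},\qquad\Lambda(\phi,\psi)=\phi_0\psi_0+2\phi_0\psi_1+2\phi_1\psi_0+Q\phi_1\psi_1. \]
Let $M_Q$ be the supremum of $\Lambda(\phi,\phi)/\|\phi\|^2$. The form $\Lambda$ is positive definite, so $\Lambda(\phi,\psi)\leq M_Q\|\phi\|\|\psi\|$. Since $\Lambda$ has nonnegative coefficients, this inequality can be applied one coordinate at a time to a tensor product of such forms. We apply it to the indicator function of $\mathcal R$, with one coordinate for each prime $\mathfrak p$ occurring in $\mathcal R$ and $Q=q_{\mathfrak p}+1$. This gives
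\begin{equation}\label{tensor}
\mathcal E(\mathcal R)\leq\mathcal V^{1+2\tau}\prod_{\mathfrak p}M_{q_{\mathfrak p}+1}.
\end{equation}

We bound $M_Q$ in two ways. First,
\begin{equation}\label{norm-lower}
\|\phi\|^2\geq\phi_0^2+Q^{1+2\tau}\phi_1^2\geq\phi_0^2+Q\phi_1^2,
\end{equation}
which gives $M_Q\leq1+2/\sqrt Q$.

Second, suppose that $\tau Q>1$ and $\log Q\geq2$. If $\phi_0=0$ then $\Lambda(\phi,\phi)\leq\|\phi\|^2$, so let $\phi=(1,a)$. If $a\geq1/(\tau Q)$, then $(Q^{2\tau}-1)Qa^2\geq4\tau Qa^2\geq4a$, and \eqref{norm-lower} again gives $\Lambda(\phi,\phi)\leq\|\phi\|^2$. If $a<1/(\tau Q)$, then since $2-p=2\tau p$ we have
\[ \|\phi\|^2\geq1+Qa^p\geq1+Qa^2\bigl(1+2\tau p\log(\tau Q)\bigr). \]
Hence $\Lambda(\phi,\phi)-\|\phi\|^2\leq4a-2\tau pQa^2\log(\tau Q)$. Maximizing over $a$ and using $\|\phi\|\geq1$, we find
\[ M_Q\leq1+\frac{1+2\tau}{\tau Q\log(\tau Q)}. \]

Now let $\tau\to0$, and put $L=\log(1/\tau)$ and $y=\tau^{-2}/L$. We use the first bound for $Q\leq y$ and the second for $Q>y$. By \eqref{chebotarev} and partial summation,
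\[ \sum_{\mathfrak p}\log M_{q_{\mathfrak p}+1}\leq O\Bigl(\frac{\sqrt y}{\log y}\Bigr)+\frac{1+o(1)}{2\tau}\int_{\log y}^\infty\frac{dv}{v(v-L)}=\frac{\log2+o(1)}{2\tau L}. \]
Write $\ell=\log\mathcal V$ and $\lambda=\log\ell$, and take $\tau=\sqrt{(\log2)/(2\ell\lambda)}$, so that $L=(\frac12+o(1))\lambda$. Then \eqref{tensor} gives
\[ \log\frac{\mathcal E(\mathcal R)}{\mathcal V}\leq2\tau\ell+\frac{\log2+o(1)}{\tau\lambda}=\bigl(\sqrt{8\log2}+o(1)\bigr)\sqrt{\frac\ell\lambda}.\qedhere \]
\end{proof}

\end{document}
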